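\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Trace forms of algebras of exponent two are Pfister forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

A central simple algebra $A$ over a field $F$ of characteristic not $2$ carries a
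canonical quadratic form, its trace form $T_A:x\mapsto \Trd_A(x^2)$. The classical
invariants of $T_A$ are well understood, but its structure is only known for special
classes of algebras. Let us assume that $-1$ is a square in $F$. In the commutative
analogue, Min\'a\v{c} and Reichstein \cite{MR} proved a conjecture of Epkenhans: the trace
form of a Galois extension is Witt equivalent to a scaled Pfister form. For algebras of degree
$4$, Rost, Serre and Tignol \cite{RST} showed that $T_A$ is Witt equivalent to the sum of a
$2$-fold and a $4$-fold Pfister form, the first of which has Clifford invariant $2[A]$.
The natural place to look for Pfister forms is therefore among algebras of exponent $2$.

If $A=(a_1,b_1)\otimes\cdots\otimes(a_n,b_n)$ is a product of quaternion algebras, then
\[ T_A\simeq \fdiag{2^n}\pf{a_1,b_1,\dots,a_n,b_n}. \]
From degree $8$ on, however, an algebra of exponent $2$ need not decompose \cite{ART}, and
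the question is whether its trace form is still a scaled Pfister form. In degree $8$ this
can be decided from the determination by Baek and Merkurjev \cite{BM} of all mod $2$
cohomological invariants of such algebras. No such description is
available in degree $16$ or more, and there the question was, to our knowledge, open.

We answer it in all degrees (Theorem \ref{thm_main}): \emph{if $-1$ is a square in $F$,
and $A$ has degree $2^n$ and exponent at most $2$, then $\fdiag{2^n}T_A$ is a $2n$-fold
Pfister form.} In particular $T_A$ is either anisotropic or hyperbolic. We also compute
the symbol of this Pfister form, as a norm from any maximal \'etale subalgebra. When $F$
contains a primitive $2^{n+2}$th root of unity, that symbol is the divided power
$\gamma_n([A])$ of the Brauer class, in the sense of Kahn \cite{Kahn}. Thus $\gamma_n([A])$,
which is defined as a long sum of symbols, is a single symbol (Theorem \ref{thm_gamma}).
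Under the same hypothesis we extend to all degrees a formula obtained by Sivatski
\cite{Siv} in degree $8$.

Garrel \cite{Gar} makes modules and hermitian forms
over all the tensor powers of $A$ into graded pre-$\lambda$-rings, in which the trace
form of an involution is the square of a hermitian form. We compute the trace
form by a recursion on the degree, which resembles the formula for the square of a sum in
those rings. The
recursion alone falls one power of the fundamental ideal short, so we build a second
invariant, with values in Milnor $K$-theory, and follow the two
through the same induction. Both define ring morphisms on the graded ring of modules in \cite{Gar}. The proofs
are written in terms of algebras, and only Corollary \ref{cor_lambda} uses results from
that article.

Section \ref{sec_char} constructs the second invariant, which we call the character, for an
arbitrary prime $p$. It is a mod $p$ counterpart, over a field, of the twisted Chern
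characters used for the period-index problem by de Jong and Perry \cite{dJP} and Hotchkiss
\cite{Hot}. Section \ref{sec_quad} describes how the trace form and the character behave with
respect to quadratic subfields, and Section \ref{sec_main} contains the induction. Section
\ref{sec_cons} gives the consequences for divided powers and for hermitian forms.

The short Section \ref{sec_odd} gives another use of the character. Kahn \cite{Kahn} bounded
the cohomological $p$-dimension of a field in terms of the symbol length of Brauer classes of
exponent $p$. For $p=2$, Becher \cite{Bec} used trace forms to replace the symbol length by
the logarithm of the index, which can be smaller. With the character in place of the trace
form, we obtain the optimal bound of this kind for every odd prime (Theorem \ref{thm_odd}).

\section*{Preliminaries and conventions}

\subsubsection*{Milnor $K$-theory}

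We fix a prime $p$ and a field $F$ containing a primitive $p$th root of unity $\zeta$. For an
extension $E/F$, we write $K_*(E)$ for the Milnor ring of $E$, and we set
\[ k_*(E)=K_*(E)/(p),\qquad h_*(E)=K_*(E)/(p,\{\zeta\}). \]
Note that $\{-1\}=0$ in $h_*(E)$, and that $h_*(E)=k_*(E)$ if $\zeta$ is a $p$th power in $E$.
Elements of these rings need not be homogeneous. We write $k_{>d}$ for the sum of the
components of $k_*$ of degree greater than $d$.

Restriction maps, norm maps, and residue maps at discrete valuations trivial on $F$ all pass
to these quotients. We normalize residues by $\partial_w(\{f\})=w(f)$ and
$\partial_w(x\cdot\{u\})=\partial_w(x)\cdot\{\bar u\}$ when $u$ is a unit. The notation
extends to \'etale algebras factor by factor. Norms from \'etale algebras commute
with scalar extension and satisfy the projection formula. We use the reciprocity law
\cite[\S 2]{Rost}: if $E$ is a finite extension of $F(t)$ and $x\in K_*(E)$, then
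\begin{equation}\label{eq_recip}
  \sum_w N_{\kappa(w)/F}(\partial_w(x))=0,
\end{equation}
where $w$ runs over the normalized discrete valuations of $E$ trivial on $F$, and
$\kappa(w)$ is the residue field.

\subsubsection*{Central simple algebras}

Let $\br:K_2(E)\to\Br(E)$ send $\{a,b\}$ to the class of the symbol algebra $(a,b)$ of degree
$p$ defined by $\zeta$. By the Merkurjev--Suslin theorem \cite{MS}, its kernel is $pK_2(E)$
and its image is the $p$-torsion of $\Br(E)$. By a theorem of Suslin \cite{Sus}, the elements
of $K_2(E)$ killed by $p$ are the $\{\zeta,f\}$ with $f\in E^\times$.

An \'etale subalgebra of a central simple algebra $A$ is called maximal if its dimension is
$\deg(A)$. Such subalgebras exist, and each of their field factors splits $A$.

Let $K/F$ be a separable quadratic extension and $C$ a central simple $K$-algebra. A unitary
involution of $C$ is an involution which induces the non-trivial $F$-automorphism of $K$.
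One exists if and only if the corestriction of $[C]$ to $F$ is trivial \cite[3.1]{BOI}. In
that case, any involution of a simple $K$-subalgebra of $C$ which induces this
automorphism of $K$ extends to a unitary involution of $C$ \cite[4.14]{BOI}.

\subsubsection*{Quadratic forms}

Quadratic forms only appear when $p=2$ and $-1$ is a square. Then $2=0$ in the Witt ring
$W(F)$, and $h_*=k_*$. We write $I^m(F)$ for the powers of the fundamental ideal, $D(q)$ for the
set of non-zero values of a form $q$, and $\pf{a_1,\dots,a_m}=\bigotimes_i\fdiag{1,a_i}$.
Pfister forms are allowed to be hyperbolic. We need the following facts.
\begin{itemize}
\item[(Q1)] The symbol $e(\pi)=\{a_1,\dots,a_m\}\in k_m(F)$ only depends on the isometry class of
  $\pi=\pf{a_1,\dots,a_m}$, and vanishes exactly when $\pi$ is hyperbolic. There is a group
  morphism $k_m(F)\to I^m(F)/I^{m+1}(F)$ sending $e(\pi)$ to $\pi$ (see \cite{EL}).
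\item[(Q2)] A form of dimension $2^m$ in $I^m(F)$ is similar to an $m$-fold Pfister form
  \cite[X.5.6]{Lam}. It is therefore hyperbolic if it is isotropic, and it is a Pfister form if it
  represents $1$.
\item[(Q3)] Let $\rho$ and $\rho'$ be Pfister forms, and write
  $\rho\otimes\rho'\simeq\rho\perp\theta$. If $c\in D(\theta)$, then
  $\rho\otimes\rho'\simeq\rho\otimes\pf{c}\otimes\rho''$ for some Pfister form $\rho''$
  \cite[X.1.10]{Lam}.
\item[(Q4)] If $E/F$ is separable of odd degree and $q_E\in I^m(E)$, then $q\in I^m(F)$. Indeed,
  some Scharlau transfer is a left inverse of $W(F)\to W(E)$ \cite[\S VII.2]{Lam}, and transfers
  preserve $I^m$ \cite[\S 21]{EKM}.
\end{itemize}

\section{The character of an algebra}\label{sec_char}

In this section $p$ is any prime. Over a splitting field, a module is a sum of modules of
reduced dimension $1$. We first define the character of those, and then take a norm.

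\subsection{Divided powers}

We recall the divided powers on $K_2$, following \cite{Kahn} (see also \cite{Vial}).

\begin{lem}\label{lem_gamma}
  Let $R$ be the quotient of $K_*(E)$ by a homogeneous ideal containing $\{-1\}$. There is a
  unique group morphism $\gamma:K_2(E)\to R^\times$ such that $\gamma(\{a,b\})=1+\{a,b\}$. Its
  component $\gamma_m$ of degree $2m$ satisfies $\gamma_m(rc)=r^m\gamma_m(c)$ for $r\in\N$. If
  $R=h_*(E)$, then $\gamma$ is trivial on $pK_2(E)$ and on the symbols $\{\zeta,f\}$.
\end{lem}

\begin{proof}
  In $R$ we have $\{b,b\}=\{b,-1\}=0$, so a product of two symbols with a common entry is zero.
  Hence $(a,b)\mapsto 1+\{a,b\}$ is a bimultiplicative map to the units of the even part of $R$,
  which is commutative. It sends $(a,1-a)$ to $1$, so it factors through $K_2(E)$. If
  $c=\sum_j s_j$ is a sum of symbols, then $\gamma(rc)=\prod_j(1+rs_j)$. The remaining claims follow.
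\end{proof}

Unless stated otherwise, $\gamma$ takes its values in $h_*$.

\begin{defi}
  Let $\beta\in K_2(F)$. We say that an extension $E/F$ splits $\beta$ if $\br(\beta_E)=0$. In that
  case we choose $c\in K_2(E)$ with $\beta_E=pc$, and we set
  \[ g_\beta(E)=\gamma(c)\in h_*(E). \]
\end{defi}

The element $c$ exists by the Merkurjev--Suslin theorem. By Suslin's theorem it is unique up to
a symbol $\{\zeta,f\}$, so $g_\beta(E)$ is well-defined. It is compatible with extensions of $E$,
and $g_{\beta+\beta'}(E)=g_\beta(E)g_{\beta'}(E)$ when $E$ splits both $\beta$ and $\beta'$.

\begin{lem}\label{lem_residue}
  Suppose that $E$ splits $\beta$, and let $w$ be a normalized discrete valuation of $E$ trivial on
  $F$, with residue field $\kappa$. Then $\kappa$ splits $\beta$, and for all $f\in E^\times$,
  \[ \partial_w(\{f\}\cdot g_\beta(E))=w(f)\,g_\beta(\kappa). \]
\end{lem}

\begin{proof}
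  Let $\varpi$ be a uniformizer and let $\beta_E=pc$. We can write $c=c'+\{\varpi,u\}$, where $u$
  is a unit and $c'$ is a sum of symbols of units. Since $\partial_w(\beta_E)=0$, we have
  $\bar u^p=1$. Multiplying $u$ by a power of $\zeta$ does not change $pc$, so we may assume
  that $\bar u=1$. Then every multiple of $\{u\}$ has residue zero.

  Let $\bar c'\in K_2(\kappa)$ be obtained by reducing the entries of the symbols in $c'$. Applying
  $x\mapsto\partial_w(\{\varpi\}\cdot x)$ to $\beta_E=pc$ gives $\beta_\kappa=p\bar c'$. Finally
  $g_\beta(E)=\gamma(c')(1+\{\varpi,u\})$, so
  \[ \partial_w(\{f\}\cdot g_\beta(E))=\partial_w(\{f\}\cdot\gamma(c'))=w(f)\gamma(\bar c'). \qedhere \]
\end{proof}

\subsection{Norms from maximal \'etale subalgebras}

\begin{prop}\label{prop_indep}
  Let $\beta\in K_2(F)$, and let $A$ be a central simple $F$-algebra with $[A]=\br(\beta)$. The
  element $N_{L/F}(g_\beta(L))\in h_*(F)$ is the same for all maximal \'etale subalgebras
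  $L\subset A$.
\end{prop}

\begin{proof}
  Let $r=\deg(A)$. If $F$ is finite, then $K_2(L)=0$ and the element is $r$. Otherwise, two
  maximal \'etale subalgebras can be written $L_0=F[x_0]$ and $L_1=F[x_1]$. Let $P\in F[t][X]$ be the
  reduced characteristic polynomial of $x=(1-t)x_0+tx_1$, and let $S=F[t][X]/(P)$.

  For $i=0,1$, the polynomial $P(i,X)$ is the minimal polynomial of $x_i$, so it is separable. Thus
  $S$ is \'etale over $F[t]$ near $t=0$ and $t=1$, with fibres $L_0$ and $L_1$. Moreover
  $S\otimes_{F[t]} F(t)\simeq F(t)[x]$ is a maximal \'etale subalgebra of $A_{F(t)}$, so its field
  factors $E_j$ split $\beta$.

  Let $f=t/(t-1)$. The zeros of $f$ in the fields $E_j$ are simple, and their residue fields are
  the factors of $L_0$. Its poles are simple, and their residue fields are the factors of $L_1$. We
  apply (\ref{eq_recip}) to each $\{f\}\cdot g_\beta(E_j)$ and sum over $j$. By Lemma
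  \ref{lem_residue}, we get
  \[ N_{L_0/F}(g_\beta(L_0))-N_{L_1/F}(g_\beta(L_1))=0. \qedhere \]
\end{proof}

\begin{defi}
  The element in Proposition \ref{prop_indep} is called the \emph{character} of $A$ with respect
  to $\beta$, and is denoted $\chi_\beta(A)$.
\end{defi}

For an algebra whose centre is an extension $E$ of $F$, we write $\chi_\beta$ instead of
$\chi_{\beta_E}$. The value is then in $h_*(E)$.

\begin{prop}\label{prop_char}
  Let $A$ and $A'$ be central simple $F$-algebras, with $[A]=\br(\beta)$ and $[A']=\br(\beta')$.
  \begin{enumerate}
  \item For any extension $E/F$, we have $\chi_\beta(A_E)=\chi_\beta(A)_E$.
  \item If $K\subset A$ is a separable field extension of $F$, with centralizer $C$, then
    $\chi_\beta(A)=N_{K/F}(\chi_\beta(C))$.
  \item We have $\chi_\beta(M_m(A))=m\chi_\beta(A)$ and
    $\chi_{\beta+\beta'}(A\otimes A')=\chi_\beta(A)\chi_{\beta'}(A')$.
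  \item We have $\chi_{pc}(F)=\gamma(c)$ for $c\in K_2(F)$, and $\chi_{\{a,b\}}((a,b))=\{a,b\}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $L\subset A$ and $L'\subset A'$ be maximal \'etale subalgebras. For the first and third points,
  compute with $L_E$, $L^m$ and $L\otimes L'$. For the second, note that $[C]=[A_K]$, and that a
  maximal \'etale $K$-subalgebra of $C$ is a maximal \'etale subalgebra of $A$. In the last point,
  the first formula is the definition. For the other, take $L=F[y]/(y^p-a)$. Then
  $g_{\{a,b\}}(L)=1+\{y,b\}$, whose norm is $p+\{\pm a,b\}=\{a,b\}$.
\end{proof}

\begin{rem}
  Send a non-zero $A^{\otimes d}$-module $V$ to $\chi_{d\beta}(\End_{A^{\otimes d}}(V))$. By the
  third point, this defines a ring morphism
  \[ \bigoplus_{d\in\N}K_0(A^{\otimes d})\longrightarrow h_*(F) \]
  on the graded ring considered in \cite{Gar}. When $p=2$, taking the trace form of
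  $\End_{A^{\otimes d}}(V)$ gives a morphism from the same ring to $W(F)$. Theorem \ref{thm_main}
  compares the two.
\end{rem}

\section{Quadratic subfields}\label{sec_quad}

\emph{In Sections \ref{sec_quad} to \ref{sec_cons}, we take $p=2$ and assume that $-1$ is a square
in $F$.} For a central simple algebra $A$ of degree $2^n$, we use the normalized trace form
\[ q_A(x)=2^{-n}\Trd_A(x^2), \]
which is isometric to $\fdiag{2^n}T_A$ and represents $1$. We have
$q_{A\otimes B}\simeq q_A\otimes q_B$ and $q_{(a,b)}\simeq\pf{a,b}$. In particular $q_{M_2(B)}$
is hyperbolic.

In this section, $A$ is a division algebra of degree $2^n\geq 2$ and exponent $2$. We fix
$\beta\in K_2(F)$ with $\br(\beta)=[A]$, and write $\chi$ for $\chi_\beta$.

\subsection{The addition formula}

We call $y\in A$ \emph{square-central} if $y\notin F$ and $y^2\in F$. Then $K=F(y)$ is a quadratic
extension of $F$, and its centralizer $C_y$ is a central division $K$-algebra of degree $2^{n-1}$.
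Conjugation by $y$ is an isometry of $q_A$ of order $2$, so
\[ q_A=\pi_y\perp\eta_y, \]
where $\pi_y$ is the restriction of $q_A$ to $C_y$, and $\eta_y$ is its restriction to the space of
elements which anticommute with $y$. Both forms are nondegenerate of dimension $2^{2n-1}$. Since
$\Trd_A$ restricts to $\Tr_{K/F}\circ\Trd_{C_y}$ on $C_y$, we have
\begin{equation}\label{eq_transfer}
  \pi_y(x)=\tfrac12\Tr_{K/F}(q_{C_y}(x)).
\end{equation}
The counterpart of $\pi_y$ in Milnor $K$-theory is
\begin{equation}
  \psi_y=N_{K/F}(\{y\}\cdot\chi(C_y))\in k_*(F).
\end{equation}

\begin{lem}\label{lem_add}
  Let $y$ and $y'$ be commuting square-central elements with $F(y)\neq F(y')$. Let $M=F(y,y')$, and
  let $B$ be the centralizer of $M$. Then
  \begin{equation}\label{eq_psi}
    \psi_y=N_{M/F}(\{y\}\cdot\chi(B)).
  \end{equation}
  Moreover, in $k_*(F)$ and $W(F)$ respectively,
  \[ \psi_y+\psi_{y'}+\psi_{yy'}=0\qquad\text{and}\qquad \pi_y+\pi_{y'}+\pi_{yy'}=q_A. \]
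\end{lem}

\begin{proof}
  By Proposition \ref{prop_char}, $\chi(C_y)=N_{M/F(y)}(\chi(B))$, and the projection formula gives
  (\ref{eq_psi}). The same holds for the square-central elements $y'$ and $yy'$. Since
  $\{y\}+\{y'\}+\{yy'\}=0$ in $k_1(M)$, we get the first relation.

  The conjugations by $y$ and $y'$ decompose $A$ into four orthogonal eigenspaces, one of which is
  $B$. Adding to $B$ each of the other three in turn gives $C_y$, $C_{y'}$ and $C_{yy'}$. So the sum
  of the three forms is $q_A$ plus twice the restriction of $q_A$ to $B$, and $2=0$ in $W(F)$.
\end{proof}

\begin{rem}
  In the mixed Grothendieck-Witt ring of \cite{Gar}, where trace forms are squares of hermitian
  forms, the second relation is a Galois twist of the identity
  \[ (h_1+h_2+h_3+h_4)^2=\sum_{i<j}(h_i+h_j)^2-2\sum_i h_i^2. \]
  The Galois group of $M/F$ permutes the four summands, and has three orbits on the six pairs.
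\end{rem}

\subsection{Descent through unitary involutions}

If $y$ is square-central and $K=F(y)$, the corestriction of $[C_y]=[A_K]$ is $2[A]=0$, so $C_y$
has a unitary involution $\tau$. If $Z\subset C_y$ is a $K$-subspace stable under $\tau$, with
fixed points $Z^\tau$, then $Z=Z^\tau\otimes_FK$. Since $\tau$ commutes with the reduced trace,
$q_{C_y}$ takes values in $F$ on $Z^\tau$. So \emph{the restriction of $q_{C_y}$ to $Z$ is extended
from $F$}. We will use this twice.

The next lemma is classical (see \cite{WS} for results of this kind), and we include the proof.

\begin{lem}\label{lem_descent}
  Let $K/F$ be a quadratic extension. If a Pfister form $\pi$ over $K$ is extended from $F$, then it
  is extended from a Pfister form over $F$.
\end{lem}

\begin{proof}
  We may assume that $\pi$ is anisotropic. Write $\pi\simeq\rho_K\otimes\rho'$, where $\rho$ and
  $\rho'$ are Pfister forms over $F$ and $K$ respectively, with $\dim(\rho)$ maximal. Then
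  $\pi\simeq\rho_K\perp\theta$ for some $\theta$, and we must show that $\dim(\theta)=0$.

  Let $s:K\to F$ be a linear form with kernel $F$. The transfer along $s$ of a form extended from
  $F$ is hyperbolic, so $s_*(\theta)$ is hyperbolic. If $\dim(\theta)>0$, there is then a vector
  $v\neq0$ with $\theta(v)\in F$, and $\theta(v)\neq0$ by anisotropy. By (Q3) we can replace $\rho$ by
  $\rho\otimes\pf{\theta(v)}$, which contradicts maximality.
\end{proof}

\begin{lem}\label{lem_half}
  Let $y$ be square-central. Suppose that $q_{C_y}$ is a Pfister form, and that
  $\chi(C_y)\equiv e(q_{C_y})$ modulo $k_{>2n-2}$. Then $\pi_y$ is a $(2n-1)$-fold Pfister form, and
  $\psi_y\equiv e(\pi_y)$ modulo $k_{>2n-1}$.
\end{lem}

\begin{proof}
  Let $K=F(y)$ and $a=y^2$. The form $q_{C_y}$ is extended from $F$, so by Lemma \ref{lem_descent} it
  is isometric to $\varphi_K$ for a $(2n-2)$-fold Pfister form $\varphi$ over $F$. The transfer of
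  $\fdiag{1}$ along $\frac12\Tr_{K/F}$ is $\fdiag{1,a}$, so (\ref{eq_transfer}) gives
  $\pi_y\simeq\pf{a}\otimes\varphi$. Modulo $k_{>2n-1}$, we have
  \[ \psi_y\equiv N_{K/F}(\{y\}\cdot e(\varphi)_K)=\{-a\}\cdot e(\varphi)=e(\pi_y). \qedhere \]
\end{proof}

To apply these lemmas we need enough square-central elements. We say that $F$ is
\emph{$2$-special} if its absolute Galois group is a pro-$2$-group.

\begin{lem}\label{lem_exist}
  Suppose that $F$ is $2$-special.
  \begin{enumerate}
  \item For any $x\in A\setminus F$, the field $F(x)$ contains a square-central element.
  \item Let $n\geq2$ and let $y$ be square-central. There are a square-central element
    $y'\in C_y$ with $F(y')\neq F(y)$, and an element $z\in C_{y'}$ anticommuting with $y$, such that
    $q_{C_{y'}}(z)\in F^\times$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The degree of $F(x)/F$ is a power of $2$, so this extension is separable. The first point follows,
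  since a proper open subgroup of a pro-$2$-group lies in a subgroup of index $2$.

  Let $\tau$ be a unitary involution of $C_y$. Its fixed points form an $F$-space of dimension
  $4^{n-1}>1$, so it fixes some $x\notin F$. Choose a square-central $y'\in F(x)$. As $\tau(y')=y'$ and
  $\tau(y)=-y$, we have $F(y')\neq F(y)$.

  The automorphism of $F(y,y')$ which fixes $y$ and sends $y'$ to $-y'$ extends to a unitary
  involution $\tau'$ of $C_{y'}$. The space $Z$ of elements of $C_{y'}$ which anticommute with $y$ is
  non-zero and stable under $\tau'$, and $q_{C_{y'}}$ is nondegenerate on $Z$. This restriction
  is extended from $F$, so it represents an element of $F^\times$.
\end{proof}

\section{The trace form is a Pfister form}\label{sec_main}

The induction carries four statements, each of which is used in the next degree.

\begin{prop}\label{prop_induction}
  Let $F$ be $2$-special, let $A$ be a central division $F$-algebra of degree $2^n\geq2$, and let
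  $\beta\in K_2(F)$ be such that $\br(\beta)=[A]$. With the notation of Section \ref{sec_quad}:
  \begin{itemize}
  \item[(i)] $q_A$ is a $2n$-fold Pfister form;
  \item[(ii)] $\chi(A)\equiv e(q_A)$ modulo $k_{>2n}$;
  \item[(iii)] $\{f\}\cdot\chi(A)=0$ for all $f\in D(q_A)$;
  \item[(iv)] $\chi(A)=\{t\}\cdot\psi_y$ for all square-central $y\in A$ and all $t\in D(\eta_y)$.
  \end{itemize}
\end{prop}

\begin{proof}
  Suppose first that $n=1$. Let $y$ be square-central, $a=y^2$ and $t\in D(\eta_y)$. Then $t=z^2$ for
  some $z$ anticommuting with $y$. So $A\simeq(a,t)$, $q_A\simeq\pf{a,t}$, and $\beta=\{a,t\}+2c$
  for some $c\in K_2(F)$. We have $C_y=F(y)$ and $\chi(C_y)=(1+\{y,t\})\gamma(c)$. Taking norms, and
  using $\{y,y\}=0$, we find
  \[ \chi(A)=\{a,t\}\gamma(c),\qquad \psi_y=\{a\}\gamma(c). \]
  This proves (i), (ii) and (iv). It also proves (iii), as $\pf{f,a,t}$ is hyperbolic when
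  $f\in D(\pf{a,t})$.

  Now let $n\geq2$, and assume the proposition in degree $2^{n-1}$ over all $2$-special fields. It
  applies to $C_y$ over $F(y)$ for every square-central $y$, so the conclusions of Lemma
  \ref{lem_half} hold for all such $y$. By Lemma \ref{lem_exist} square-central elements exist. We
  take any one of them $y$, choose $y'$ and $z$ as in that lemma, and set
  $t_0=q_{C_{y'}}(z)\in F^\times$. Let $M$ and $B$ be as in Lemma \ref{lem_add}.

  \medskip
  \emph{Proof of (i).} By Lemma \ref{lem_half}, the component of degree $2n-1$ of the relation
  $\psi_y+\psi_{y'}+\psi_{yy'}=0$ reads
  \[ e(\pi_y)+e(\pi_{y'})+e(\pi_{yy'})=0. \]
  By (Q1), the Witt class $q_A=\pi_y+\pi_{y'}+\pi_{yy'}$ therefore lies in $I^{2n}(F)$. The form $q_A$
  has dimension $2^{2n}$ and represents $1$, so it is a Pfister form by (Q2).

  \medskip
  \emph{Proof of (ii).} The element $y$ is square-central in the $F(y')$-algebra $C_{y'}$, where its
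  centralizer is $B$. Statement (iv) for this algebra gives
  \[ \chi(C_{y'})=\{t_0\}\cdot N_{M/F(y')}(\{y\}\cdot\chi(B)). \]
  We take the norm to $F$. Since $t_0\in F^\times$, Proposition \ref{prop_char} and (\ref{eq_psi}) yield
  \begin{equation}\label{eq_key}
    \chi(A)=\{t_0\}\cdot\psi_y.
  \end{equation}
  By (\ref{eq_transfer}) applied to $y'$, we have $q_A(z)=t_0$, so $t_0\in D(\eta_y)$. The form
  $\eta_y\perp\fdiag{t_0}\pi_y$ is thus isotropic. It has dimension $2^{2n}$, and its Witt class is
  $q_A+\pf{t_0}\pi_y\in I^{2n}(F)$. By (Q2) it is hyperbolic, so
  \begin{equation}\label{eq_eta}
    \eta_y\simeq\fdiag{t_0}\pi_y,\qquad q_A\simeq\pf{t_0}\otimes\pi_y.
  \end{equation}
  Now (\ref{eq_key}) and Lemma \ref{lem_half} give
  $\chi(A)\equiv\{t_0\}\cdot e(\pi_y)=e(q_A)$ modulo $k_{>2n}$.

  \medskip
  \emph{Proof of (iii) and (iv).} We first show that
  \begin{equation}\label{eq_ann}
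    \{f\}\cdot\psi_y=0\qquad\text{for all } f\in D(\pi_y).
  \end{equation}
  Let $K=F(y)$. By (\ref{eq_transfer}), $q_{C_y}$ represents $u=f+f_1y$ for some $f_1\in F$, and
  $u\neq0$. Statement (iii) for $C_y$ gives $\{u\}\cdot\chi(C_y)=0$. If $f_1=0$, we multiply by $\{y\}$
  and take the norm to get (\ref{eq_ann}).

  If $f_1\neq0$, the Steinberg relation $\{f/u,\,f_1y/u\}=0$ shows that $\{f,f_1y\}$ is a multiple of
  $\{u\}$ in $k_*(K)$. Hence $\{f,f_1y\}\cdot\chi(C_y)=0$. Taking the norm and using (\ref{eq_key}),
  we obtain
  \[ 0=\{f\}\cdot\psi_y+\{f,f_1\}\cdot\chi(A)=(1+\{f_1,t_0\})\cdot\{f\}\cdot\psi_y. \]
  The element $1+\{f_1,t_0\}$ is its own inverse in $k_*(F)$, so (\ref{eq_ann}) follows.

  By (\ref{eq_eta}), any $t\in D(\eta_y)$ can be written $t_0f$ with $f\in D(\pi_y)$. Then
  $\{t\}\cdot\psi_y=\{t_0\}\cdot\psi_y=\chi(A)$. As $y$ was arbitrary, this is (iv).

  Finally, let $f=q_A(x)\neq0$. If $x\in F$, then $f$ is a square and $\{f\}=0$. Otherwise, Lemma
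  \ref{lem_exist} allows us to run the argument with some $y\in F(x)$. Then $x\in C_y$, so
  $f\in D(\pi_y)$, and (iii) follows from (\ref{eq_key}) and (\ref{eq_ann}).
\end{proof}

\begin{thm}\label{thm_main}
  Let $F$ be a field of characteristic not $2$ in which $-1$ is a square, and let $A$ be a central
  simple $F$-algebra of degree $2^n$ and exponent at most $2$. Then $q_A\simeq\fdiag{2^n}T_A$ is a
  $2n$-fold Pfister form.

  Moreover, let $\beta\in K_2(F)$ be such that $\br(\beta)=[A]$, let $L\subset A$ be a maximal
  \'etale subalgebra, and let $c\in K_2(L)$ be such that $\beta_L=2c$. Then
  \[ e(q_A)=N_{L/F}(\gamma_n(c))\in k_{2n}(F). \]
\end{thm}

\begin{proof}
  The formula says that $e(q_A)$ is the component of degree $2n$ of $\chi_\beta(A)$. The case $n=0$ is
  trivial. If $A$ is not a division algebra, then $A\simeq M_2(B)$ for some $B$, so $q_A$ is
  hyperbolic and $\chi_\beta(A)=2\chi_\beta(B)=0$.

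  Let $A$ be a division algebra with $n\geq1$, and let $F'$ be the fixed field of a Sylow
  $2$-subgroup of the absolute Galois group of $F$. It is $2$-special, and it is a filtered union of
  separable extensions of odd degree. So $A_{F'}$ is a division algebra, and $k_*(F)\to k_*(F')$ is
  injective. By Proposition \ref{prop_induction}, $q_A$ lies in $I^{2n}$ over $F'$, hence over a finite
  subextension, hence over $F$ by (Q4). It is then a Pfister form by (Q2). The formula holds over
  $F'$ by Proposition \ref{prop_induction}, and therefore over $F$.
\end{proof}

\begin{coro}
  Let $A$ be a central simple $F$-algebra of exponent at most $2$, of any degree. Then $T_A$ is Witt
  equivalent to a scaled Pfister form. If $A$ is a division algebra containing some $x\neq0$ with
  $\Trd_A(x^2)=0$, then $T_A$ is hyperbolic.
\end{coro}

\begin{proof}
  If $A=M_m(B)$ with $B$ a division algebra, then $T_A=mT_B$ in $W(F)$, and this is $0$ or $T_B$. We
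  apply the theorem to $B$, and recall that an isotropic Pfister form is hyperbolic.
\end{proof}

\begin{rem}
  Neither the hypothesis on $-1$ nor the one on the exponent can be removed. For Hamilton's
  quaternions, $q_A\simeq\fdiag{1,-1,-1,-1}$ is not similar to a Pfister form. If $-1$ is a square
  and $A$ has degree and exponent $4$, then $T_A\notin I^3(F)$ by \cite{RST}. Conversely, products of
  quaternion algebras show that every $2n$-fold Pfister form is some $q_A$. So the theorem
  determines exactly which forms are trace forms of algebras of degree $2^n$ and exponent at most $2$.
\end{rem}

\section{Divided powers and hermitian forms}\label{sec_cons}

\subsection{The symbol of the trace form}

By Lemma \ref{lem_gamma} and the Merkurjev--Suslin theorem, $\gamma_m(\beta)\in k_{2m}(F)$ only depends
on the class $[A]=\br(\beta)$. We denote it by $\gamma_m([A])$.

\begin{thm}\label{thm_gamma}
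  Let $A$ be a central simple $F$-algebra of degree $2^n$ and exponent at most $2$. Suppose that $F$
  contains a primitive $2^{n+2}$th root of unity. Then
  \[ \gamma_n([A])=e(q_A),\qquad\text{and}\qquad \gamma_m([A])=0\ \text{ for } m>n. \]
  In particular $\gamma_n([A])$ is a symbol, and it vanishes if and only if $T_A$ is isotropic.

  If moreover $A$ is a division algebra and $y\in A$ is square-central, with $y^2=a$, then for any
  $t\in D(\eta_y)$,
  \[ \gamma_n([A])=\{t,a\}\cdot\gamma_{n-1}([A]). \]
\end{thm}

\begin{proof}
  Let $R_*=K_*/2^{n+1}$. By hypothesis $\{-1\}=0$ in $R_*(F)$, so Lemma \ref{lem_gamma} defines operations
  $\tilde\gamma_m$ with values in $R_*$, which lift the $\gamma_m$. With $\beta$, $L$ and $c$ as in Theorem
  \ref{thm_main}, we have $\tilde\gamma_m(\beta)_L=2^m\tilde\gamma_m(c)$. Taking norms,
  \begin{equation}\label{eq_norm_gamma}
    2^n\tilde\gamma_m(\beta)=2^mN_{L/F}(\tilde\gamma_m(c))\quad\text{in } R_{2m}(F).
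  \end{equation}

  We claim that multiplication by $2^n$ induces an injection $k_d(F)\to R_d(F)$. This is clear for
  $d=0$. In general, the norm residue theorem \cite{Voe} identifies $K_d(F)/2^j$ with
  $H^d(F,\mu_{2^j}^{\otimes d})$, and for $j\leq n+1$ our root of unity identifies the coefficients with
  $\Z/2^j$. The map becomes $H^d(F,\Z/2)\to H^d(F,\Z/2^{n+1})$. Its kernel is the cokernel of
  $H^{d-1}(F,\Z/2^{n+1})\to H^{d-1}(F,\Z/2^n)$. This last map is the projection
  $K_{d-1}(F)/2^{n+1}\to K_{d-1}(F)/2^n$, which proves the claim.

  For $m>n$ the right-hand side of (\ref{eq_norm_gamma}) is zero, so $\gamma_m(\beta)=0$. For $m=n$ we get
  $\gamma_n(\beta)=N_{L/F}(\gamma_n(c))$, which is $e(q_A)$ by Theorem \ref{thm_main}.

  For the last formula, the equality $\chi(A)=\{t\}\cdot\psi_y$ holds over the field $F'$ of the proof
  of Theorem \ref{thm_main} by Proposition \ref{prop_induction}, and therefore over $F$. By what we
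  have just proved, the component of degree $2n-2$ of $\chi(C_y)$ is $\gamma_{n-1}([A])_{F(y)}$. So the
  component of degree $2n-1$ of $\psi_y$ is $\{a\}\cdot\gamma_{n-1}([A])$, and we conclude by comparing
  components of degree $2n$.
\end{proof}

\begin{rem}
  For $n=3$, Sivatski \cite{Siv} showed that the last formula holds for some $t\in F^\times$,
  assuming only that $-1$ is a square. We do not know whether the additional roots of unity are
  needed in Theorem \ref{thm_gamma}. They play no role in Theorem \ref{thm_main}.
\end{rem}

\subsection{Squares of hermitian forms}

Let $(A,\sigma)$ be a central simple algebra with involution of the first kind, and let $(V,h)$ be a
hermitian or anti-hermitian module over it, of reduced dimension $r>0$. In the mixed
Grothendieck-Witt ring of \cite{Gar}, $h^2$ and $\lambda^2(h)$ are quadratic forms over $F$. To
describe them, let $B=\End_A(V)$, with adjoint involution $\tau$. Let $T_\tau^+$ and $T_\tau^-$ be the
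restrictions of $x\mapsto\Trd_B(\tau(x)x)$ to the symmetric and anti-symmetric elements. One of these
two forms has dimension $r(r+1)/2$, and we call it $S(h)$. By \cite[\S 4.1]{Gar}, the other one is
$\fdiag{2}\lambda^2(h)$, and $h^2\simeq T_\tau^+\perp T_\tau^-$.

\begin{coro}\label{cor_lambda}
  If $r=2^n\geq2$, then $\fdiag{2^n}h^2$ is a $2n$-fold Pfister form, which only depends on $n$ and
  on the Brauer class of $A$. The form $S(h)$ is a neighbour of this Pfister form, with
  complementary form $\fdiag{2}\lambda^2(h)$.
\end{coro}

\begin{proof}
  We have $T_B\simeq T_\tau^+\perp\fdiag{-1}T_\tau^-$ and $-1$ is a square, so
  \[ S(h)\perp\fdiag{2}\lambda^2(h)\simeq h^2\simeq T_B\simeq\fdiag{2^n}q_B. \]
  The algebra $B$ is determined by its degree $2^n$ and its class $[A]$, and Theorem \ref{thm_main}
  applies to it. Finally $\dim S(h)>r^2/2$.
\end{proof}

\section{Index and cohomological dimension}\label{sec_odd}

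Becher \cite{Bec} showed that if $F$ is not formally real and all classes of exponent $2$ in $\Br(F)$
have index at most $2^n$, then $I^{2n+2}(F)=0$. His proof rests on the multiplicativity of trace
forms. The character is multiplicative for every $p$, which lets us treat the odd primes in the
same spirit.

\begin{thm}\label{thm_odd}
  Let $p$ be an odd prime, and let $F$ contain a primitive $p$th root of unity $\zeta$. If every
  class in $\Br(F)$ killed by $p$ has index at most $p^n$, then $K_{2n+2}(F)/p=0$.
\end{thm}

\begin{proof}
  Let $a_j,b_j\in F^\times$ for $0\leq j\leq n$. Set $\beta=\sum_j\{a_j,b_j\}$ and
  $B=\bigotimes_j(a_j,b_j)$. By hypothesis $B\simeq M_p(A)$ for some $A$ of degree $p^n$. By Proposition
  \ref{prop_char},
  \[ \{a_0,b_0,\dots,a_n,b_n\}=\chi_\beta(B)=p\chi_\beta(A)=0\quad\text{in } h_*(F). \]
  So $h_{2n+2}(F)=0$, which means that $k_{2n+2}(F)$ is generated by the symbols with $a_0=\zeta$. It
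  remains to show that those vanish, and we may assume that $\zeta$ is not a $p$th power in $F$.

  We keep the notation above, with $a_0=\zeta$. Let $K=F(\xi)$ with $\xi^p=\zeta$, so that
  $h_*(K)=k_*(K)$. Let $B'=\bigotimes_{j\geq1}(a_j,b_j)$ and $s=\{a_1,b_1,\dots,a_n,b_n\}$. We have
  $\beta_K=p\{\xi,b_0\}+\sum_{j\geq1}\{a_j,b_j\}$. Thus $A_K$ and $B'_K$ have the same Brauer class and the
  same degree, so they are isomorphic. Proposition \ref{prop_char} gives
  \[ \chi_\beta(A)_K=\chi_\beta(B'_K)=(1+\{\xi,b_0\})\cdot s_K. \]
  The left-hand side has no component of degree $2n+2$, since $h_{2n+2}(F)=0$. Hence
  $\{\xi,b_0\}\cdot s_K=0$ in $k_*(K)$. As $p$ is odd, $N_{K/F}(\xi)=\zeta$, and taking the norm gives
  $\{\zeta,b_0\}\cdot s=0$ in $k_*(F)$.
\end{proof}

\begin{coro}
  Let $p$ be an odd prime, and let $E$ be any field of characteristic not $p$. Suppose that over each
  finite separable extension of $E$ of degree prime to $p$, all Brauer classes killed by $p$ have
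  index at most $p^n$. Then $\cd_p(E)\leq 2n+1$.
\end{coro}

\begin{proof}
  Let $F$ be the fixed field of a Sylow $p$-subgroup of the absolute Galois group of $E$. It contains
  the $p$th roots of unity. It satisfies the hypothesis of Theorem \ref{thm_odd}, since a Brauer class
  killed by $p$ over $F$ comes from such a class over a finite subextension. By the norm residue
  theorem \cite{Voe}, $H^{2n+2}(F,\Z/p)=0$. The absolute Galois group of $F$ is a pro-$p$-group, so
  $\cd_p(E)=\cd_p(F)\leq2n+1$.
\end{proof}

Both bounds are attained. Over $\mathbb{C}((t_1))\cdots((t_{2n+1}))$, a class killed by $p$ is given by an
alternating form over $\Z/p$ in $2n+1$ variables, so it is a sum of at most $n$ symbols and its index
is at most $p^n$. On the other hand, $\{t_1,\dots,t_{2n+1}\}$ is non-zero modulo $p$.

\end{document}
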